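\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fgmod}{D_C\textbf{-mod}^{\,\mathrm{fg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
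\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Three Models for the Minimal Representation]{Three Models for the
Minimal Representation of an Even Orthogonal Group: A Short Proof of Their
Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the isotropic cone of a nondegenerate quadratic form in $2k\ge4$
variables over a field of characteristic $0$, and let $D_C$ be its ring of
differential operators. Slipper described the finitely generated
$D_C$-modules in two geometric ways: by Kazhdan--Laumon gluing on the
punctured cone, and as harmonic twisted $\mathcal D$-modules on a smooth
projective quadric. We give a short, self-contained proof of this theorem,
based on two lemmas. The first follows from Hartogs extension and the
invariant theory of $\mathrm{SL}_2$. It computes both the global sections of
the harmonic sheaf and the symmetries of the Laplacian, and it shows that
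$D_C$ is Noetherian. The second says that a shifted Euler operator has only
negative eigenvalues on a module supported at the vertex of a quadric cone.
It yields both the gluing theorem and the exactness of global sections.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of
\cite{Sl}. Fix a field $\kappa$ of characteristic $0$ and a nondegenerate
quadratic space $(V,Q)$ of dimension $n=2k\ge4$, not necessarily split. Let
$C$ be its isotropic cone, $G$ its conformal group, $\g$ the Lie algebra of
$G$, and $X=G/P$ the projective quadric compactifying $V$. The theorem says
that the following categories are equivalent:

\medskip

i) the category $\fgmod$ of finitely generated modules over the ring $D_C$ of
Grothendieck differential operators on $C$;

\medskip

ii) the category $\mathscr C$ glued from two copies of the coherent
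$\cD$-modules on $C^o=C\setminus\{0\}$ along the quadric Fourier transform;

\medskip

iii) the category $\mathscr H$ of harmonic twisted $\cD$-modules on $X$.

\medskip

Each of them is a categorical version of the minimal representation of $G$.

Our proof uses no result of \cite{Sl} and no prior knowledge of the structure
of $D_C$. Apart from standard algebraic geometry and generalities on
differential operators, the one outside input is the first fundamental
theorem of invariant theory for $\SL_2$.

\subsection{Earlier Work}

The theorem and the definitions of $\mathscr C$ and $\mathscr H$ are due to
Slipper \cite[Theorems 4.5 and 5.1]{Sl}. (One arrow in the printed definition
of $\mathscr C$ has to be reversed; see Remark~\ref{rem:convention}.) The
longest part of his proof, \cite[\S\S5.3--5.6]{Sl}, identifies the global
sections of the harmonic sheaf $\cH$ with $D_C$ and shows that this ring is a
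quotient of $\cU(\g)$. It uses pole estimates for the Kelvin transform,
Fischer decompositions, the normality of a Richardson orbit closure, and a
\v Cech computation. We replace all of this by Lemma~\ref{lem:symbols} and an
induction on the order. We also replace the Shapovalov determinants of all
degrees, which he uses in the rest of the proof, by one quadratic identity.

Several of our ingredients are known. The map $\cU(\g)\to D_C$ is due to
Goncharov \cite{Go}, and Levasseur, Smith and Stafford \cite{LSS} first proved
that it is onto. The study of symmetries of the Laplacian by induction on the
order, through their symbols, is Eastwood's method \cite{Ea}. Michel \cite{Mi}
identified these symbols with functions on the minimal nilpotent orbit. The
variety $Y$ used below is the one whose quotient by $\SL_2$ is the closure of
that orbit; see \cite{KP} and \cite[Proposition 3.18]{Ji}. A related extension
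argument in codimension $2$ appears in \cite[\S3.1]{Sl}. Our observation is
that a single extension argument on $Y$ handles both the symmetries and the
global sections of $\cH$, so that the two never have to be compared directly.

The ambient construction of the Laplacian goes back to Dirac \cite{Di}. The
operators $\fX_u$ of Section~\ref{sec:vertex} are the fundamental operators of
Kobayashi and Mano \cite{KM}, known in conformal geometry as Thomas operators
\cite{BEG}. The identity \eqref{eq:key} that they satisfy is also known; it is
the degree-one case of the Shapovalov formula of \cite{Sl}. The idea of
deducing exactness of global sections from such an identity on the cone over
$X$ is in \cite[\S5.9]{Sl}, where it is credited to Bezrukavnikov. Gluing was
introduced by Kazhdan and Laumon \cite{KL}, and its formal part is the
Barr--Beck argument of Bezrukavnikov, Braverman and Positselskii \cite{BBP},
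which we write out. Hsu \cite{Hs} has proved a gluing theorem for a large
class of Braverman--Kazhdan spaces, starting from archimedean harmonic
analysis. Like \cite{BBP} and \cite{Sl}, that proof separates the roots of
Shapovalov polynomials, and our sign argument is a form of the same idea.

\subsection{Outline of the Proof}

Section~\ref{sec:geometry} constructs the harmonic sheaf $\cH$ from the
Laplacian in $n+2$ variables.

\medskip

Section~\ref{sec:symbols} proves the first lemma and deduces:

\medskip

\noindent\textbf{Theorem~\ref{thm:global}}. \textit{The map $\cU(\g)\to
\Gamma(X,\cH)$ is onto, and $\Gamma(X,\cH)\cong D_C$. In particular $D_C$ is
Noetherian.}

\medskip

Section~\ref{sec:gluing} proves the second lemma: a shifted Euler operator $h$
has only negative eigenvalues on a module supported at the vertex. The Fourier
transform sends $h$ to $-h$, and this gives:

\medskip

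\noindent\textbf{Theorem~\ref{thm:gluing}}. \textit{The categories $\fgmod$
and $\mathscr C$ are equivalent.}

\medskip

Section~\ref{sec:harmonic} applies the same lemma to the cone over $X$. The
twist that defines $\mathscr H$ corresponds to the positive eigenvalue $1$, so
taking global sections is exact. This gives:

\medskip

\noindent\textbf{Theorem~\ref{thm:main}}. \textit{The functors
$\cH\otimes_{D_C}-$ and $\Gamma(X,-)$ are quasi-inverse equivalences between
$\fgmod$ and $\mathscr H$.}

\section{The Conformal Compactification and Its Laplacian}\label{sec:geometry}

Modules are left modules unless we say otherwise. All sheaves of
$\cD$-modules, including ideals, are quasi-coherent over $\cO$.

\subsection{Quadric Cones}

Let $(W,q)$ be a nondegenerate quadratic space of dimension $2r\ge4$, and put
$b(u,w)=q(u+w)-q(u)-q(w)$. We identify $W$ with $W^*$ by
$u\mapsto u^\flat=b(u,-)$. The cone $C_W=\{q=0\}$ is geometrically integral,
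and is smooth away from its vertex. Let $(e_i)$ and $(e^i)$ be dual bases of
$W$. In the Weyl algebra $D_W$ put
\[
E=\sum_i e_i^\flat\,\partial_{e^i},\qquad
\Delta=\tfrac12\sum_i\partial_{e_i}\partial_{e^i},\qquad
h=E+r-1 .
\]
Thus $E$ is the Euler operator. We have $\sum_i e_i^\flat(e^i)^\flat=2q$, and
the product rule gives
\begin{equation}\label{eq:comm}
[\partial_u,q]=u^\flat,\qquad [\Delta,u^\flat]=\partial_u,\qquad
[\Delta,q]=h+1 .
\end{equation}
We use two general facts about differential operators, for which see
\cite[\S1]{SS}. First, $D(R_f)=R_f\otimes_RD(R)$ for a finitely generated
commutative $\kappa$-algebra $R$ and $f\in R$. Second,
\begin{equation}\label{eq:idealizer}
D_{C_W}=\{\delta\in D_W:\ \delta q\in qD_W\}\big/\,qD_W .
\end{equation}
In particular $D_{C_W}$ contains $h$ and is graded by homogeneity.

\subsection{The Projective Quadric}

We apply this notation to two spaces. The first is $(V,Q)$, with $r=k$,
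bilinear form $B$ and cone $C$. The second is
\[
V^+=\kappa\oplus V\oplus\kappa,\qquad x=(x_+,x',x_-),\qquad
Q^+(x)=x_+x_-+Q(x'),
\]
with $r=k+1$. For it we write $B^+$, $C^+$, $\Delta_+$ and $h_+$.

Let $G=\mathrm O(Q^+)$, and let $X=G/P\subset\mathbb P(V^+)$ be the quadric
$Q^+=0$. The \emph{big cell} $\{x_+\ne0\}\subset X$ is identified with $V$ by
$v\mapsto[1:v:-Q(v)]$. Its $G(\kappa)$-translates cover $X$. Indeed,
$x_+=(0,0,1)^\flat$, and by Witt's theorem $G(\kappa)$ is transitive on the
nonzero isotropic vectors, which span $V^+$.

Local sections of $\cO(j)$ are homogeneous functions of degree $j$ on $C^+$,
so $G$ and $\g$ act on $\cO(j)$. Over $V$ we trivialize $\cO(j)$ by $x_+^j$.
Put $\cL=\cO(1-k)$, and let $\cD_\cL$ be the sheaf of differential operators
on $\cL$. Then $\cD_\cL(V)=D_V$.

\subsection{The Harmonic Sheaf}\label{sec:sheaf}

The operator $h_++1$ kills every rational function $f$ on $V^+$ that is
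homogeneous of degree $-1-k$. For such $f$, \eqref{eq:comm} gives
$\Delta_+(Q^+f)=Q^+\Delta_+f$. Hence $\Delta_+$ descends to a $G$-equivariant
operator
\[
\square:\cO(1-k)\longrightarrow\cO(-1-k).
\]
Since $\Delta_+=\partial_{x_+}\partial_{x_-}+\Delta$, we have
\begin{equation}\label{eq:box}
\square\bigl(x_+^{1-k}f(x'/x_+)\bigr)=x_+^{-1-k}(\Delta f)(x'/x_+).
\end{equation}

\begin{definition}
The \textbf{harmonic ideal} $\cJ_\Delta\subset\cD_\cL$ is the left ideal
generated by the global operators $p\,\square$, where $p$ runs over the
quadratic forms on $V^+$. The \textbf{harmonic sheaf} is
$\cH=\cD_\cL/\cJ_\Delta$.
\end{definition}

\begin{prop}\label{prop:ideal}
$\cJ_\Delta$ is the unique $G$-equivariant sheaf of left ideals in $\cD_\cL$
with $\cJ_\Delta(V)=D_V\Delta$.
\end{prop}

\begin{proof}
Its generators span a $G$-stable space, and $p\,\square=(p/x_+^2)\Delta$ on
$V$ by \eqref{eq:box}. Uniqueness holds because $V$ is affine and its
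translates cover $X$.
\end{proof}

A local section of a $\cD_\cL$-module $\cM$ is \textbf{harmonic} if
$\cJ_\Delta$ kills it. Let $\Gamma_\Delta(\cM)$ be the space of harmonic
global sections. Evaluation at $[1]\in\Gamma(X,\cH)$ identifies it with
$\Hom_{\cD_\cL}(\cH,\cM)$. In particular
\[
A:=\Gamma_\Delta(\cH)=\End_{\cD_\cL}(\cH)^{\mathrm{op}}
\]
is an algebra on which $G$ acts. Moreover $\cH$ is a $(\cD_\cL,A)$-bimodule,
and each $\Gamma_\Delta(\cM)$ is an $A$-module. The analogue of $A$ on the big
cell is the algebra of \emph{symmetries of the Laplacian},
\[
S:=N(D_V\Delta)/D_V\Delta,\qquad
N(D_V\Delta)=\{\xi\in D_V:\ \Delta\xi\in D_V\Delta\}.
\]
Restriction to $V$ is an algebra map $A\to S$. Through it, $A$ acts on
$\cH(V)=D_V/D_V\Delta$ by right multiplication.

An element $\xi\in\g$ commutes with $\square$, so
$p\,\square\,\xi=\xi\,p\,\square-\xi(p)\,\square$ lies in $\cJ_\Delta$. Thus
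$\cJ_\Delta\,\xi\subset\cJ_\Delta$, and $u\mapsto u\cdot[1]$ is a
$G$-equivariant algebra map $\cU(\g)\to A$.

Finally, let $\tau$ be the automorphism of $D_V$ with
$\tau(u^\flat)=\partial_u$ and $\tau(\partial_u)=-u^\flat$. It sends $\Delta$
to $Q$, so it turns a relation $\Delta\xi=\delta\Delta$ into
$Q\,\tau(\xi)=\tau(\delta)\,Q$. As $D_V$ is a domain, $\xi\mapsto\tau(\delta)$
is an algebra isomorphism from $N(D_V\Delta)$ onto the numerator of
\eqref{eq:idealizer}. It carries $D_V\Delta$ onto $QD_V$, and so induces
\[
\widehat\tau:S\xrightarrow{\ \sim\ }D_C,\qquad
[\xi]\longmapsto[\,Q\,\tau(\xi)\,Q^{-1}\,].
\]
We write $\rho$ for the composite $\cU(\g)\to A\to S\to D_C$. The maps
$\widehat\tau$ and $\rho$ are those of \cite[\S3.6]{Sl}.

\section{Symbols and Differential Operators}\label{sec:symbols}

\subsection{Functions of Null Covectors}

Write points of $T^*V=V\times V$ as $(v,\nu)$, so that $\partial_u$ has symbol
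$B(u,\nu)$ and $\Delta$ has symbol $Q(\nu)$. Let $Z\subset T^*X$ be the
subscheme cut out by the symbols of the operators $p\,\square$. It is
$G$-stable, and its part over $V$ is $V\times C$. So $Z$ is integral, and
$V\times C$ is dense in it. For $\xi\in\g$, let $\mu_\xi\in\kappa[V\times C]$
be the restriction of the symbol of $\xi$ acting on $\cL$. It has degree $1$
in $\nu$.

\begin{lem}\label{lem:symbols}
Let $f\in\kappa[V\times C]$. Suppose that either
\begin{enumerate}
\item[(a)] $f$ extends to a regular function on $Z$, or
\item[(b)] $f(v+t\nu,\nu)=f(v,\nu)$ identically in $t$.
\end{enumerate}
Then $f$ is a polynomial in the functions $\mu_\xi$.
\end{lem}

\begin{proof}
We pull $f$ back to
\[
Y=\{(x,y)\in V^+\times V^+:\ Q^+(x)=B^+(x,y)=Q^+(y)=0\},
\]
on which $\SL_2$ acts by linear substitutions in the pair $(x,y)$.

\smallskip
\emph{Step 1: $Y$ is a normal variety.} It is a hypersurface in the integral
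variety $C^+\times C^+$, so it is a complete intersection of dimension $2n+1$.
The differentials of its equations are $(x^\flat,0)$, $(y^\flat,x^\flat)$ and
$(0,y^\flat)$, which are independent when $x$ and $y$ are. The locus where $x$
and $y$ are dependent has dimension $n+2\le2n-1$. So $Y$ is normal by Serre's
criterion. Being a cone, it is connected, hence irreducible.

\smallskip
\emph{Step 2: $Y\setminus\{x=0\}$ maps to $Z$.} The tangent space of $X$ at
$[x]$ is $\Hom(\kappa x,x^\perp/\kappa x)$. For $(x,y)\in Y$ with $x\ne0$, let
$\pi(x,y)$ be the covector $\theta\mapsto B^+(\theta(x),y)$ at $[x]$. The
morphism $\pi$ is $G$-equivariant, and it is invariant under the Borel
subgroup $(x,y)\mapsto(ax,a^{-1}y+tx)$ of $\SL_2$.

Suppose $x_+\neq0$, and put $v=x'/x_+$. The tangent vector $u\in V$ at $v$
sends $x$ to $x_+(0,u,-B(v,u))$. Pairing this with $y$, we find
\begin{equation}\label{eq:pi}
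\pi(x,y)=(x'/x_+,\ \nu),\qquad \nu=x_+y'-y_+x'.
\end{equation}
On all of $Y$ we have $Q(\nu)=Q^+(x_+y-y_+x)=0$. So $\pi$ maps $\{x_+\ne0\}$
to $V\times C$, and by equivariance it maps $Y\setminus\{x=0\}$ to $Z$. Over
$V\times C$ it has the section $x=(1,v,-Q(v))$, $y=(0,\nu,-B(v,\nu))$. Hence
$\pi^*$ is injective on $\kappa[V\times C]$.

The vector field by which $\xi\in\g$ acts on functions is $x\mapsto-\xi x$.
Therefore $\pi^*\mu_\xi=-B^+(\xi x,y)$. As $\xi$ varies, these are all the
alternating bilinear forms in $x$ and $y$.

\smallskip
\emph{Step 3: $\pi^*f$ is regular on $Y$.} In case (a) it is regular off
$\{x=0\}$, which has dimension $n+1$. In case (b), consider the regular
functions
\[
f(x'/x_+,\nu)\ \text{ on }\{x_+\ne0\},\qquad
f(y'/y_+,\nu)\ \text{ on }\{y_+\ne0\}.
\]
They agree on the overlap, because $y'/y_+=x'/x_++\nu/(x_+y_+)$. So $\pi^*f$
is regular off
\[
Y\cap\{x_+=y_+=0\}\cong\mathbb A^2\times\{(x',y')\in C\times C:\ B(x',y')=0\},
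\]
which has dimension $2+2(n-1)-1=2n-1$. In both cases the excluded set has
codimension at least $2$. Since $Y$ is normal, $\pi^*f$ extends to $Y$.

\smallskip
\emph{Step 4: invariant theory.} The function $\pi^*f\in\kappa[Y]$ is fixed by
a Borel subgroup of $\SL_2$, hence by $\SL_2$. By complete reducibility it
lifts to an $\SL_2$-invariant polynomial on $V^+\times V^+$. The first
fundamental theorem \cite[Theorem 5.2.2]{GW} says that such invariants are
generated by the alternating bilinear forms in $x$ and $y$. (It holds over
$\kappa$, since invariants commute with field extension.) So $\pi^*f$ is a
polynomial in the $\pi^*\mu_\xi$, and $\pi^*$ is injective.
\end{proof}

\subsection{The Global Sections Theorem}

\begin{thm}\label{thm:global}
The map $\cU(\g)\to\Gamma(X,\cH)$ is onto, and
\[
\Gamma(X,\cH)=A\xrightarrow{\ \sim\ }S\xrightarrow{\ \sim\ }D_C .
\]
In particular $\rho$ is onto and $D_C$ is Noetherian.
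\end{thm}

\begin{proof}
Give $\cH$ the quotient of the order filtration. Since $\gr D_V$ is a domain,
$\gr(D_V\Delta)$ is generated by $Q(\nu)$. By equivariance, $\gr\cH$ is the
direct image of $\cO_Z$ on $X$. So a section of $\cH$ of order at most $m$,
over $X$ or over $V$, has a symbol, which is a function of degree $m$ in the
covector on $Z$ or on $V\times C$. If the symbol vanishes on the dense open
set $V\times C$, the section has order at most $m-1$. In particular,
restriction $\Gamma(X,\cH)\to\cH(V)$ is injective.

Let $s$ be an element of $\Gamma(X,\cH)$ or of $S$, of order at most $m$, and
let $f$ be its symbol on $V\times C$. If $s\in\Gamma(X,\cH)$, then $f$
satisfies condition (a) of Lemma~\ref{lem:symbols}. If $s\in S$, write
$s=[\xi]$ with $\xi$ of order at most $m$. Then $[\Delta,\xi]\in D_V\Delta$,
so its symbol of order $m+1$ vanishes on $V\times C$. That symbol is the
Poisson bracket with $Q(\nu)$, namely
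$\frac{d}{dt}\big|_{t=0}f(v+t\nu,\nu)$. As the characteristic is $0$, it
follows that $f$ satisfies condition (b).

In either case $f$ is a polynomial in the $\mu_\xi$, which we may take
homogeneous of degree $m$. So $f$ is the symbol of the image of an element of
$\cU(\g)$ of degree at most $m$. Subtracting that image lowers the order of
$s$. By induction, $\cU(\g)$ maps onto both $\Gamma(X,\cH)$ and $S$.

Both maps factor through $A$. Hence $A=\Gamma(X,\cH)$, and the injective map
$A\to S$ is onto. Finally, $\cU(\g)$ is Noetherian, and so is its quotient
$D_C$.
\end{proof}

From now on we identify $A$ with $D_C$.

\subsection{The Fourier Transform and the Euler Operator}

Let $w_0\in G(\kappa)$ exchange $x_+$ and $x_-$. Its action on $A=D_C$ is an
involutive algebra automorphism $\cF$, the \textbf{quadric Fourier transform}.
It satisfies $\cF(\rho(\xi))=\rho(\Ad(w_0)\xi)$ for $\xi\in\g$. Since $\rho$
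is onto, $\cF$ is the transform of \cite[\S3.7]{Sl}. We need only one of its
values.

\begin{prop}\label{prop:Fh}
$\cF(h)=-h$.
\end{prop}

\begin{proof}
The element $a=\operatorname{diag}(1,0,-1)\in\g$ acts on $\cL$ by
$-x_+\partial_{x_+}+x_-\partial_{x_-}$. Applying this to $x_+^{1-k}f(x'/x_+)$
shows that $a$ acts over $V$ by $E+k-1=h$. Now $\Delta h=(h+2)\Delta$ and
$\tau(E)=-E-2k$, so $\rho(a)=\tau(h+2)=-h$. Finally $\Ad(w_0)a=-a$.
\end{proof}

\section{Gluing on the Punctured Cone}\label{sec:gluing}

\subsection{Modules Supported at the Vertex}\label{sec:vertex}

Return to a general quadratic space $(W,q)$ of dimension $2r\ge4$. A
$D_{C_W}$-module is \emph{supported at the vertex} if each of its elements is
killed by all homogeneous polynomials of sufficiently large degree.

\begin{lem}\label{lem:vertex}
Let $N\ne0$ be a $D_{C_W}$-module supported at the vertex. Then $h$ has an
eigenvector in $N$, and every eigenvalue of $h$ on $N$ is a negative integer.
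\end{lem}

\begin{proof}
For $u\in W$ put $\fX_u=h\,\partial_u-u^\flat\Delta$. By \eqref{eq:comm},
\[
\fX_u\,q=h\,(q\,\partial_u+u^\flat)-u^\flat(q\Delta+h+1)
=q\,(\fX_u+2\partial_u).
\]
So $\fX_u$ defines an element of $D_{C_W}$. Again by \eqref{eq:comm}, we have
$\sum_i\fX_{e^i}\,e_i^\flat=h(E+2r)-E-2q\Delta$ in $D_W$. Substituting
$E=h-r+1$ gives
\begin{equation}\label{eq:key}
\sum_i\fX_{e^i}\,e_i^\flat=(h+1)(h+r-1)\qquad\text{in }D_{C_W}.
\end{equation}

Let $N_0\subset N$ be the subspace killed by all linear forms. It is stable
under $h$, and $(h+1)(h+r-1)$ vanishes on it by \eqref{eq:key}. Given
$0\ne s\in N$, choose a monomial $f$ of largest degree $d\ge0$ with $fs\ne0$.
Then $fs\in N_0$. So $N_0\neq0$, and $h$ has an eigenvector in $N_0$. If
moreover $hs=\lambda s$, then $h(fs)=(\lambda+d)fs$. Hence $\lambda+d$ is $-1$
or $1-r$, and $\lambda$ is a negative integer.
\end{proof}

\subsection{The Gluing Theorem}

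For a $D_C$-module $N$, let $\Res N=\cD_{C^o}\otimes_{D_C}N$. Since
differential operators commute with localization, this is the restriction to
$C^o$ of the quasi-coherent sheaf of $N$. So $\Res$ is exact, and $\Res N=0$
exactly when $N$ is supported at the vertex. The right adjoint of $\Res$ is
$\Ind=\Gamma(C^o,-)$. The counit $\Res\Ind\to\id$ is an isomorphism, because
$C^o$ is open in the affine variety $C$. Let $\eta:\id\to\Ind\Res$ be the
unit.

Write $\cF N$ for the module $N$ with its action twisted by $\cF$. We obtain
two adjoint pairs, with units $\eta^1=\eta$ and $\eta^2=\cF\eta\cF$:
\[
(\Res_1,\Ind_1)=(\Res,\Ind),\qquad(\Res_2,\Ind_2)=(\Res\cF,\ \cF\Ind).
\]
We identify $\Res_i\Ind_i$ with the identity by the counit. Then
$\Res_i(\eta^i_N)$ and $\eta^i_{\Ind_i\cM}$ are identity maps. On
quasi-coherent $\cD_{C^o}$-modules put
\begin{gather*}
T=\Res\cF\Ind=\Res_1\Ind_2=\Res_2\Ind_1,\\
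c_\cM=\Res_1(\eta^2_{\Ind_1\cM})=\Res_2(\eta^1_{\Ind_2\cM}):
\ \cM\longrightarrow T^2\cM .
\end{gather*}

\begin{definition}
A \emph{glued object} is a quadruple $(\cM_1,\cM_2,\phi,\psi)$ of
$\cD_{C^o}$-modules $\cM_1,\cM_2$ and maps $\phi:\cM_1\to T\cM_2$,
$\psi:\cM_2\to T\cM_1$ with
\begin{equation}\label{eq:glue}
T(\psi)\,\phi=c_{\cM_1},\qquad T(\phi)\,\psi=c_{\cM_2}.
\end{equation}
Morphisms are pairs of maps compatible with $\phi$ and $\psi$. The
\textbf{glued category} $\mathscr C$ consists of the glued objects with
$\cM_1$ and $\cM_2$ coherent.
\end{definition}

\begin{thm}\label{thm:gluing}
The functor
\[
\Theta(N)=\bigl(\Res_1N,\ \Res_2N,\ \Res_1(\eta^2_N),\ \Res_2(\eta^1_N)\bigr)
\]
is an equivalence from all $D_C$-modules to all glued objects. It restricts to
an equivalence $\fgmod\simeq\mathscr C$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:conservative}
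\Res_1N=\Res_2N=0\quad\Longrightarrow\quad N=0 .
\end{equation}
Otherwise $N$ and $\cF N$ are nonzero and supported at the vertex. By
Lemma~\ref{lem:vertex}, $h$ has an eigenvector in $N$ with a negative
eigenvalue. By Proposition~\ref{prop:Fh}, the same vector has a positive
eigenvalue in $\cF N$. This contradicts the lemma.

The rest is formal. Naturality of $\eta^2$ gives
\begin{equation}\label{eq:natural}
\Ind_2\Res_2(\eta^1_N)\circ\eta^2_N=\eta^2_{\Ind_1\Res_1N}\circ\eta^1_N,
\end{equation}
and likewise with the indices exchanged. Applying $\Res_1$, respectively
$\Res_2$, shows that $\Theta(N)$ satisfies \eqref{eq:glue}.

For a glued object $\cM=(\cM_1,\cM_2,\phi,\psi)$, let
$\Psi\cM\subset\Ind_1\cM_1\oplus\Ind_2\cM_2$ be the submodule defined by
\[
\Ind_1(\phi)\,m_1=\eta^1(m_2),\qquad\Ind_2(\psi)\,m_2=\eta^2(m_1).
\]
Let $p_1,p_2$ be its projections. As $\Res_1$ is exact, $\Res_1\Psi\cM$ is the
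subsheaf of pairs $(s_1,s_2)$ in $\cM_1\oplus T\cM_2$ with $\phi(s_1)=s_2$ and
$T(\psi)s_2=c(s_1)$. By \eqref{eq:glue} the first equation implies the second,
so this is the graph of $\phi$. Thus $\alpha_1=\Res_1(p_1)$ is an isomorphism
onto $\cM_1$, and $\Res_1(p_2)=\phi\,\alpha_1$. Symmetrically,
$\alpha_2=\Res_2(p_2)$ is an isomorphism onto $\cM_2$. Naturality gives
$\Ind_2(\alpha_2)\circ\eta^2_{\Psi\cM}=p_2$, and applying $\Res_1$ gives
\[
T(\alpha_2)\circ\Res_1(\eta^2_{\Psi\cM})=\phi\,\alpha_1 .
\]
Together with the symmetric identity, this says that $(\alpha_1,\alpha_2)$ is
a natural isomorphism $\Theta\Psi\cM\cong\cM$.

In the other direction, $(\eta^1_N,\eta^2_N)$ maps $N$ into $\Psi\Theta N$ by
\eqref{eq:natural}. Applying $\Res_i$ to this map and composing with
$\alpha_i$ gives the identity. So both $\Res_i$ kill its kernel and cokernel,
and it is an isomorphism by \eqref{eq:conservative}.

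If $N$ is finitely generated, so is $\cF N$, and both $\Res_iN$ are coherent.
Conversely, suppose both are coherent. Since $C^o$ is quasi-compact, some
finitely generated $N'\subset N$ has $\Res_iN'=\Res_iN$ for $i=1,2$. Then
$N/N'=0$ by \eqref{eq:conservative}.
\end{proof}

\begin{rem}\label{rem:convention}
Condition \eqref{eq:glue} defines the glued category of \cite{BBP}, which is
the model for \cite[\S4.3]{Sl}. The printed definition in \cite{Sl} uses a map
$T^2\to\id$, and asks that $\cM_1\to T\cM_2\to T^2\cM_1\to\cM_1$ be the
identity. That map is built from $\eta$, which points the other way, and we
have followed the direction of $\eta$. The printed condition cannot be kept.
By Proposition~\ref{prop:Fh}, $\cF(u^\flat)$ lowers degrees in $\kappa[C]$, so
$\cF\kappa[C]$ is supported at the vertex. Hence $\Theta(\kappa[C])$ has
components $\cO_{C^o}$ and $0$, and the identity of $\cO_{C^o}$ does not
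factor through $T(0)=0$.
\end{rem}

\section{Harmonic Modules on the Conformal Compactification}
\label{sec:harmonic}

\subsection{Statement of the Main Theorem}

Let $\mathscr H$ be the full subcategory of coherent $\cD_\cL$-modules $\cM$
that admit a presentation
\[
\cH^a\longrightarrow\cH^b\longrightarrow\cM\longrightarrow0
\]
whose first map is obtained by applying $\cH\otimes_{D_C}-$ to a map
$D_C^a\to D_C^b$.

\begin{thm}\label{thm:main}
There is a unique $G$-equivariant sheaf of left ideals
$\cJ_\Delta\subset\cD_\cL$ with $\cJ_\Delta(V)=D_V\Delta$. The quotient $\cH$
is a $(\cD_\cL,D_C)$-bimodule, whose right action over $V$ is induced by
$\widehat\tau:N(D_V\Delta)/D_V\Delta\cong D_C$. The category $\mathscr H$ is
abelian, and $\Gamma(X,\cM)=\Gamma_\Delta(\cM)$ for every $\cM\in\mathscr H$.
The functors
\[
N\longmapsto\cH\otimes_{D_C}N,\qquad\cM\longmapsto\Gamma(X,\cM)
\]
are quasi-inverse equivalences between $\fgmod$ and $\mathscr H$.
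Consequently
\[
\mathscr C\ \simeq\ \fgmod\ \simeq\ \mathscr H .
\]
\end{thm}

\subsection{Exactness of Global Sections}

\begin{prop}\label{prop:exact}
The functor $\Gamma(X,-)$ is exact on $\cD_\cL$-modules.
\end{prop}

\begin{proof}
Let $\cD(\cL,\cO(j))$ be the sheaf of differential operators from $\cL$ to
$\cO(j)$. It equals $\cO(j+k-1)\otimes_\cO\cD_\cL$. For a $\cD_\cL$-module
$\cM$ put
\[
\cM_j=\cD(\cL,\cO(j))\otimes_{\cD_\cL}\cM=\cO(j+k-1)\otimes_\cO\cM,\qquad
\Gamma_*(\cM)=\bigoplus_{j\in\mathbb Z}\Gamma(X,\cM_j).
\]
An element of $D_{C^+}$ of degree $d$ is a differential operator
$\cO(j)\to\cO(j+d)$ for each $j$. By composition it maps $\cM_j$ to
$\cM_{j+d}$. So $\Gamma_*(\cM)$ is a graded $D_{C^+}$-module, functorially in
$\cM$. Functions act by the usual multiplication, and $h_+$ acts in degree $j$
by $j+k$.

Let $\cM\to\cM'$ be onto, and let $K$ be the cokernel of
$\Gamma_*(\cM)\to\Gamma_*(\cM')$. For a nonzero linear form $\ell$ on $V^+$,
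the open set $X_\ell=\{\ell\ne0\}$ is affine. Moreover
\[
\Gamma_*(\cM)[\ell^{-1}]=\bigoplus_j\Gamma(X_\ell,\cM_j),
\]
as for any quasi-coherent sheaf \cite[Lemma II.5.14]{Ha}. Hence
$K[\ell^{-1}]=0$ for all $\ell$, and $K$ is supported at the vertex of $C^+$.
In degree $1-k$ the operator $h_+$ acts by $1$, so $K_{1-k}=0$ by
Lemma~\ref{lem:vertex}. But $K_{1-k}$ is the cokernel of
$\Gamma(X,\cM)\to\Gamma(X,\cM')$.
\end{proof}

\subsection{The Harmonic Equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ideal is given by Proposition~\ref{prop:ideal}. The bimodule structure is
that of Section~\ref{sec:sheaf}, with $A=D_C$ by Theorem~\ref{thm:global}.

Since $D_C$ is Noetherian, $\fgmod$ is abelian and its objects are finitely
presented. Tensor product is right exact, so $\mathscr H$ is the essential
image of $\fgmod$ under $\cH\otimes_{D_C}-$. This functor is left adjoint to
$\Gamma_\Delta=\Hom_{\cD_\cL}(\cH,-)$. Consider the unit of the adjunction,
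followed by the inclusion:
\[
N\longrightarrow\Gamma_\Delta(\cH\otimes_{D_C}N)\ \subset\
\Gamma(X,\cH\otimes_{D_C}N).
\]
The two outer terms are right exact functors of $N$, by
Proposition~\ref{prop:exact}. The composite is bijective for $N=D_C$ by
Theorem~\ref{thm:global}. It is therefore bijective for every finitely
presented $N$.

It follows that $\Gamma=\Gamma_\Delta$ on $\mathscr H$, and that the unit is
an isomorphism on $\fgmod$. So $\cH\otimes_{D_C}-$ is fully faithful there,
and it is an equivalence onto $\mathscr H$ with quasi-inverse $\Gamma(X,-)$.
In particular $\mathscr H$ is abelian. The equivalence with $\mathscr C$ is
Theorem~\ref{thm:gluing}.
\end{proof}

\end{document}
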